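\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\FN}{\mathcal F_N}
\newcommand{\MF}{\mathrm M_N(\mathcal F_N)}
\newcommand{\Bt}{\mathcal B\langle\mathbf t\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}

\title{A short proof of the strong asymptotic freeness\\ of GUE and deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Male's theorem says that a strongly convergent family of $N\times N$ matrices remains strongly convergent when independent GUE matrices are added to it. We give a short, self-contained proof. Multiplication by a GUE matrix is the sum of a creation operator and its adjoint. On polynomials of degree at most $m$ in the Gaussian entries, these operators satisfy the relations of free creation operators up to an error $m/N$. The relations alone imply the required norm bound, and this controls moments of order proportional to $N$. The proof uses no linearization, resolvent, interpolation, expansion in $1/N$ or concentration inequality. It also gives the convergence of traces, and exponential bounds on the probability of a deviation.
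\end{abstract}

\section{Introduction and statement of result}

Let $H_N$ be an $N\times N$ Hermitian random matrix and let $\tau_N=\frac1N\mathrm{Tr}$. For fixed $k$, the moments $\tau_N[H_N^k]$ tell us where most eigenvalues lie when $N$ is large. They do not detect a few isolated eigenvalues, so their limits do not determine the limit of the operator norm. For polynomials in Gaussian and deterministic matrices, both limits are given by free probability. The moments were computed by Voiculescu, starting in 1991 \cite{V91,V98}. In 2005, Haagerup and Thorbj\o rnsen \cite{HT} obtained the norm for Gaussian matrices alone. In 2010, Male \cite{Male} included deterministic matrices. The purpose of this article is to give a simple proof of his theorem.

A \emph{GUE matrix} of size $N$ is a Hermitian matrix $X$ whose entries are jointly Gaussian and centered, with $\E[X_{rs}X_{uv}]=\delta_{rv}\delta_{su}/N$. The limit is described in the following terms (see \cite{NS}).

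\begin{Def}
\begin{enumerate}
\item A $\mathcal C^*$-probability space with a faithful trace is a unital $\mathcal C^*$-algebra $\mathcal A$ with a tracial state $\tau$ such that $\tau[a^*a]>0$ for $a\neq0$.
\item Unital subalgebras of $\mathcal A$ are free if $\tau[a_1\cdots a_k]=0$ whenever each $a_l$ has trace zero and is taken from one of the subalgebras, neighbors being taken from different ones. Families of elements are free if the unital $\mathcal C^*$-algebras they generate are free.
\item A free semicircular system consists of free selfadjoint elements $x_1,\dots,x_p$, each with distribution $\frac1{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$.
\end{enumerate}
\end{Def}

\noindent In such a space the trace determines the norm \cite[Proposition 3.17]{NS}:
\begin{equation}\label{eq:faithful}
\|a\|=\lim_{n\to\infty}\tau\big[(a^*a)^n\big]^{1/2n}.
\end{equation}

\begin{Th}[Strong asymptotic freeness, {\cite[Theorem 1.6]{Male}}]\label{th:main}
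Let $\mathbf X_N=(X^{(N)}_1,\dots,X^{(N)}_p)$ be independent GUE matrices, and let $\mathbf Y_N=(Y^{(N)}_1,\dots,Y^{(N)}_q)$ be random $N\times N$ matrices independent of $\mathbf X_N$. In a $\mathcal C^*$-probability space with a faithful trace, let $\mathbf x=(x_1,\dots,x_p)$ be a free semicircular system which is free from $\mathbf y=(y_1,\dots,y_q)$. Suppose that almost surely, for every non commutative polynomial $R$,
\begin{equation}\label{eq:hyp}
\tau_N[R(\mathbf Y_N,\mathbf Y_N^*)]\to\tau[R(\mathbf y,\mathbf y^*)],
\qquad
\|R(\mathbf Y_N,\mathbf Y_N^*)\|\to\|R(\mathbf y,\mathbf y^*)\|.
\end{equation}
For a polynomial $P$ in $p+2q$ non commutative indeterminates, write
\[
P_N=P(\mathbf X_N,\mathbf Y_N,\mathbf Y_N^*),\qquad P_\infty=P(\mathbf x,\mathbf y,\mathbf y^*).
\]
Then almost surely, for every $P$, we have $\tau_N[P_N]\to\tau[P_\infty]$ and $\|P_N\|\to\|P_\infty\|$.
\end{Th}

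\noindent We obtain it from the following more precise statement.

\begin{Th}[Deviation bound]\label{th:dev}
Suppose in addition that the $\mathbf Y_N$ are deterministic. For every $P$ and $\varepsilon>0$ there is $c>0$ such that, for large $N$, the event
\begin{equation}\label{eq:event}
\Omega_N=\Big\{\big|\tau_N[P_N]-\tau[P_\infty]\big|>\varepsilon\Big\}\cup\Big\{\big|\|P_N\|-\|P_\infty\|\big|>\varepsilon\Big\}
\end{equation}
has probability at most $e^{-cN}$.
\end{Th}

Male's proof follows the plan of \cite{HT}. It reduces the problem to polynomials of degree one with matrix coefficients, derives an approximate equation for their matrix-valued Stieltjes transforms, proves that this equation is stable, and returns from transforms to spectra. Collins, Guionnet and Parraud \cite{CGP} avoided the linearization by interpolating between GUE matrices and semicircular elements. Bandeira, Boedihardjo and van Handel \cite{BBvH} used interpolation and resolvent moments to treat general Gaussian matrices, with polynomials again handled by linearization. These arguments compare $(\mathbf X_N,\mathbf Y_N)$ with $(\mathbf x,\mathbf Y_N)$. A separate theorem, proved by Shlyakhtenko in the appendix of \cite{Male}, then leads to $(\mathbf x,\mathbf y)$. For GUE matrices without $\mathbf Y_N$ there is also the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH,CGvH}, which rests on the dependence of expected traces on $1/N$ and on approximation theory. See \cite{vH} for a survey.

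The proof below needs none of these tools. Its only computation with random matrices is one commutator, bounded by the Cauchy--Schwarz inequality. It passes from $(\mathbf X_N,\mathbf Y_N)$ to $(\mathbf x,\mathbf y)$ in a single limit, and it does not assume the theorems of Voiculescu, Haagerup--Thorbj\o rnsen or Shlyakhtenko.

Two works of 2026 are closest to ours. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} let a Gaussian matrix act on polynomials of low degree, split it into creation and annihilation parts, and use the commutation relations to obtain sharp norm bounds for matrices that are linear in the Gaussian variables. Our Step 1 is an estimate of their type, and the passage from low degrees to moments is also part of their method. Shlyakhtenko \cite{S26} uses an ultraproduct and the extended Cuntz algebra to prove strong convergence for matrices of deformed creation operators, with deformation parameter in $(-1,1)$. The GUE corresponds to the parameter $1$, where the creation operators are unbounded; convergence in moments for such bosonic matrices goes back to \cite{S97}.

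Our Step 2 is known. It follows from results of Pimsner \cite{Pim} and Shlyakhtenko \cite{S98}, and it is combined with ultraproducts in the appendix of \cite{Male} and by Gao and Kunnawalkam Elayavalli \cite{GK}. We prove it directly, by a form of the classical Wold decomposition (compare \cite{MS}). The contribution of this article is the observation that \emph{polynomials of degree $o(N)$ carry, in the limit, an exact representation of the relations of Step 2}, and that the whole of Theorem \ref{th:main} follows from this.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec:app} records the consequence for spectra. Section \ref{sec:strategy} divides the proof into four steps, which are carried out in Sections \ref{sec:1} to \ref{sec:4}.

\section{Application}\label{sec:app}

\begin{Cor}[Absence of outliers]
In the setting of Theorem \ref{th:main}, let $P$ be selfadjoint and $\varepsilon>0$. Almost surely, for large $N$,
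\[
\Sp(P_N)\subset\Sp(P_\infty)+(-\varepsilon,\varepsilon).
\]
If the $\mathbf Y_N$ are deterministic, the inclusion fails with probability exponentially small in $N$.
\end{Cor}

\begin{proof}
Let $M=\|P_\infty\|+1$. Choose a real polynomial $\varphi$ within $\varepsilon/4$ of $\mathrm{dist}(\,\cdot\,,\Sp(P_\infty))$ on $[-M,M]$, so that $\|\varphi(P_\infty)\|\leq\varepsilon/4$. The inclusion holds as soon as $\|P_N\|\leq M$ and $\|\varphi(P_N)\|\leq\varepsilon/2$. Apply Theorems \ref{th:main} and \ref{th:dev} to $P$ and $\varphi(P)$.
\end{proof}

\section{The strategy of proof}\label{sec:strategy}

Two remarks show that Theorem \ref{th:dev} implies Theorem \ref{th:main}.

\begin{enumerate}
\item Let the $\mathbf Y_N$ be random, and fix $P$ and $\varepsilon$. By independence, $\rho_N=\Prob(\Omega_N\mid\mathbf Y_N)$ is computed by freezing $\mathbf Y_N$. Theorem \ref{th:dev} applies to almost every realization of the sequence $(\mathbf Y_N)$, so almost surely $\rho_N\leq N^{-2}$ for large $N$. Also $\Prob(\Omega_N\cap\{\rho_N\leq N^{-2}\})\leq N^{-2}$. By the Borel--Cantelli lemma, almost surely only finitely many $\Omega_N$ occur.
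\item Hence, almost surely, both convergences hold for all $P$ with coefficients in $\mathbb Q+i\mathbb Q$. On this event the matrices $\mathbf X_N,\mathbf Y_N$ are bounded in norm uniformly in $N$. The convergences then extend to every $P$ by approximating its coefficients.
\end{enumerate}

From now on the $\mathbf Y_N$ are deterministic and satisfy \eqref{eq:hyp}. Let $\FN$ be the space of complex polynomials in the entries of $\mathbf X_N$, and $\MF$ the space of $N\times N$ matrices over $\FN$. The degree of such a matrix is the largest total degree of its entries, with $\deg0=0$. We equip these spaces with the inner products
\[
\langle f,g\rangle=\E[\bar fg],\qquad\langle F,G\rangle=\E\,\tau_N[F^*G],
\]
and write $\|\cdot\|_2$ for both norms. Matrices act on $\MF$ by left multiplication.

\begin{quote}
{\bf Step 1. Approximate Toeplitz relations:} {\it There are linear maps $L_j,D_j$ on $\MF$, adjoint to each other, with $X_j^{(N)}=L_j+D_j$. The map $L_j$ raises the degree by at most one, and $D_j$ does not raise it. For every constant matrix $B$, and all $F\in\MF$ and $f\in\FN$ of degree at most $m$,
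\begin{align}
\big\|D_iBL_jF-\delta_{ij}\tau_N[B]\,F\big\|_2&\leq\frac mN\,\|B\|\,\|F\|_2,\label{eq:approx}\\
\|D_j(fB)\|_2&\leq\frac{\sqrt m}N\,\|B\|\,\|f\|_2.\label{eq:approxvac}
\end{align}}
\end{quote}

Next we consider the same relations without error terms. Let $\cB$ be the unital $\mathcal C^*$-algebra generated by $\mathbf y$. A \emph{Toeplitz family} consists of a unital $*$-representation $\pi$ of $\cB$ on a Hilbert space $\cK$ and bounded operators $V_1,\dots,V_p$ on $\cK$ such that
\begin{equation}\label{eq:toeplitz}
V_i^*\pi(b)V_j=\delta_{ij}\tau[b]\,\one\qquad(b\in\cB).
\end{equation}
We put $S_j=V_j+V_j^*$. We call $\xi\in\cK$ a \emph{vacuum vector} if $V_j^*\pi(b)\xi=0$ for all $j$ and $b$.

Let $\Bt$ be the $*$-algebra of polynomials in selfadjoint indeterminates $t_1,\dots,t_p$ with coefficients in $\cB$, where the indeterminates commute neither with each other nor with $\cB$. An element $Q$ of $\Bt$ can be evaluated at $\mathbf x$. It can also be evaluated at $\mathbf S=(S_1,\dots,S_p)$, with $b$ acting as $\pi(b)$.

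\begin{quote}
{\bf Step 2. Exact Toeplitz relations:} {\it For each $Q\in\Bt$ there is $b_Q\in\cB$ with $\tau[b_Q]=\tau[Q(\mathbf x)]$ such that, in every Toeplitz family,
\begin{align}
\langle\xi,Q(\mathbf S)\eta\rangle&=\langle\xi,\pi(b_Q)\eta\rangle\quad\text{for all vacuum vectors }\xi,\eta,\label{eq:vac}\\
\|Q(\mathbf S)\|&\leq\|Q(\mathbf x)\|.\label{eq:norm}
\end{align}}
\end{quote}

The errors in Step 1 vanish in the limit if $m=o(N)$. Step 2 then applies and gives the following, where $Z_N=\tau_N[P_N]-\tau[P_\infty]\in\FN$.

\begin{quote}
{\bf Step 3. Bounds in low degree:} {\it For every $P$ and $\varepsilon>0$ there is $\delta>0$ such that, for large $N$ and all $F\in\MF$ and $f\in\FN$ of degree at most $\delta N$,
\begin{equation}\label{eq:low}
\|P_NF\|_2\leq\big(\|P_\infty\|+\varepsilon\big)\|F\|_2,\qquad\|Z_Nf\|_2\leq\varepsilon\|f\|_2.
\end{equation}}
\end{quote}

\begin{quote}
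{\bf Step 4. From low degree to deviations:} {\it Iterating \eqref{eq:low} bounds moments of order proportional to $N$, and Theorem \ref{th:dev} follows by Markov's inequality.}
\end{quote}

\section{Proof of Step 1: approximate Toeplitz relations}\label{sec:1}

Fix $N$ and write $X^j_{rs}$ for the entries of $X_j^{(N)}$. They form a basis of the complex-valued linear forms on the real space of $p$-tuples of Hermitian matrices. So $\FN$ is the polynomial ring in these $pN^2$ variables, and $\overline{X^j_{rs}}=X^j_{sr}$. Define operators on $\FN$ by
\[
d^j_{rs}=\frac1N\,\frac{\partial}{\partial X^j_{sr}},\qquad\ell^j_{rs}=X^j_{rs}-d^j_{rs}.
\]
Gaussian integration by parts reads $\E[X^j_{rs}h]=\E[d^j_{rs}h]$. Taking $h=\bar fg$ and using $d^j_{rs}\bar f=\overline{d^j_{sr}f}$ gives the first identity below. The second is the Leibniz rule.
\begin{equation}\label{eq:ccr}
\langle f,\ell^j_{rs}g\rangle=\langle d^j_{sr}f,g\rangle,
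\qquad
d^i_{ru}\ell^j_{vs}=\ell^j_{vs}d^i_{ru}+\frac1N\delta_{ij}\delta_{uv}\delta_{rs}.
\end{equation}

\begin{Lem}
If $f\in\FN$ has degree at most $m$, then
\begin{equation}\label{eq:number}
\sum_{j,r,s}\|d^j_{rs}f\|_2^2\leq\frac mN\|f\|_2^2.
\end{equation}
\end{Lem}

\begin{proof}
The left side is the quadratic form of the operator
\[
\sum_{j,r,s}\ell^j_{sr}d^j_{rs}=\frac1N\sum_{j,r,s}X^j_{sr}\frac{\partial}{\partial X^j_{sr}}-\sum_{j,r,s}d^j_{sr}d^j_{rs},
\]
which is selfadjoint on the finite dimensional space of polynomials of degree at most $m$. The first term on the right multiplies a monomial of degree $k$ by $k/N$, and the second lowers the degree. The operator is thus triangular in the basis of monomials, and its eigenvalues are at most $m/N$.
\end{proof}

Let $L_j=(\ell^j_{rs})$ and $D_j=(d^j_{rs})$ act on $\MF$ by matrix multiplication, that is $(D_jF)_{ru}=\sum_sd^j_{rs}F_{su}$, and likewise for $L_j$. Their sum is $X_j^{(N)}$, they act on degrees as claimed, and they are adjoint by \eqref{eq:ccr}.

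By \eqref{eq:ccr} again, the matrix of operators $\Delta=D_iBL_j-\delta_{ij}\tau_N[B]\one_N$ has entries
\[
\Delta_{rs}=\sum_{u,v}B_{uv}\,\ell^j_{vs}d^i_{ru}.
\]
In particular $\Delta$ does not raise the degree. Let $(g_r)$ and $(f_s)$ be columns of polynomials of degree at most $m$. We bound the sum over $u,v$ by means of the operator norm of $B$, then use the Cauchy--Schwarz inequality and \eqref{eq:number}:
\begin{align*}
\Big|\sum_{r,s}\langle g_r,\Delta_{rs}f_s\rangle\Big|
&=\Big|\sum_{r,s}\sum_{u,v}B_{uv}\,\langle d^j_{sv}g_r,\,d^i_{ru}f_s\rangle\Big|\\
&\leq\|B\|\Big(\sum_{r,s,v}\|d^j_{sv}g_r\|_2^2\Big)^{1/2}\Big(\sum_{r,s,u}\|d^i_{ru}f_s\|_2^2\Big)^{1/2}\\
&\leq\frac mN\|B\|\Big(\sum_r\|g_r\|_2^2\Big)^{1/2}\Big(\sum_s\|f_s\|_2^2\Big)^{1/2}.
\end{align*}
Choosing $g_r=\sum_s\Delta_{rs}f_s$ shows that $\Delta$ has norm at most $\frac mN\|B\|$ on such columns. Applied to each column of $F$, this gives \eqref{eq:approx}.

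Finally $D_j(fB)=\big(D_j(f\one_N)\big)B$, and by \eqref{eq:number}
\[
\|D_j(f\one_N)\|_2^2=\frac1N\sum_{r,s}\|d^j_{rs}f\|_2^2\leq\frac m{N^2}\|f\|_2^2.
\]
This gives \eqref{eq:approxvac}.\qed

\section{Proof of Step 2: exact Toeplitz relations}\label{sec:2}

\subsection{Vacuum vectors}

\begin{Lem}\label{lem:vac}
For each $Q\in\Bt$ there is $b_Q\in\cB$ such that $\tau[b_Q]=\tau[Q(\mathbf x)]$, $\|b_Q\|\leq\|Q(\mathbf x)\|$, and \eqref{eq:vac} holds in every Toeplitz family.
\end{Lem}

\begin{proof}
Let $U_0=1$, $U_1=t$, $U_{n+1}=tU_n-U_{n-1}$ be the Chebyshev polynomials. They are orthogonal for the semicircle law, so $\tau[U_n(x_j)]=0$ for $n\geq1$. Since $V_j^*V_j=\one$, the recursion gives
\begin{equation}\label{eq:cheb}
U_n(S_j)=\sum_{\alpha+\beta=n}V_j^{\alpha}(V_j^*)^{\beta}.
\end{equation}
The algebra $\Bt$ is spanned by $\cB$ and the words
\[
w=b_0\,U_{n_1}(t_{j_1})\,b_1\cdots U_{n_k}(t_{j_k})\,b_k,\qquad k\geq1,\quad n_l\geq1,\quad b_l\in\cB.
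\]
Call $w$ \emph{reduced} if $\tau[b_l]=0$ whenever $0<l<k$ and $j_l=j_{l+1}$. In an arbitrary word, write $b_l=(b_l-\tau[b_l])+\tau[b_l]$ at each such position and expand. One term is reduced. In every other term two adjacent polynomials in the same indeterminate merge, which gives a linear combination of elements of $\cB$ and words with smaller $k$. By induction on $k$, we can write
\[
Q=b_Q+\text{a sum of reduced words},\qquad b_Q\in\cB.
\]
A reduced word $w$ has the following two properties.

\emph{(a) $\langle\xi,w(\mathbf S)\eta\rangle=0$ for vacuum vectors $\xi,\eta$.} Expand by \eqref{eq:cheb}, and consider a term with exponents $\alpha_l+\beta_l=n_l$. It vanishes unless $\alpha_1=0$, because $\xi$ is a vacuum vector. If $\alpha_l=0$ and $l<k$, then $\beta_l\geq1$, and the term vanishes unless $\alpha_{l+1}=0$, because $V_{j_l}^*\pi(b_l)V_{j_{l+1}}=0$. In the only remaining term $\beta_k\geq1$, and it vanishes because $\eta$ is a vacuum vector.

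\emph{(b) $\tau[w(\mathbf x)]=0$.} Split every $b_l$ into its centered part and a scalar. A nonzero scalar occurs only at an end of the word or between different indices $j_l\neq j_{l+1}$. So each term is a multiple of an alternating product of centered elements of the free algebras $\mathcal C^*(x_1),\dots,\mathcal C^*(x_p),\cB$, and has trace zero.

Property (a) gives \eqref{eq:vac}. A reduced word stays reduced when it is multiplied on either side by an element of $\cB$, so (b) gives
\[
\tau[a^*b_Q\,b]=\tau[a^*Q(\mathbf x)\,b]\qquad(a,b\in\cB).
\]
In particular $\tau[b_Q]=\tau[Q(\mathbf x)]$. The identity also shows that left multiplication by $b_Q$ on $L^2(\cB,\tau)$ has norm at most $\|Q(\mathbf x)\|$. As $\tau$ is faithful, this representation of the $\mathcal C^*$-algebra $\cB$ is injective, hence isometric. Thus $\|b_Q\|\leq\|Q(\mathbf x)\|$.
\end{proof}

\subsection{The norm bound}

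A Toeplitz family need not have any nonzero vacuum vector. We therefore pass to a family that has enough of them. Let $T e_n=e_{n+1}$ be the shift on the space $\ell^2$ with orthonormal basis $(e_n)_{n\geq0}$. Since $T^*T=\one$, the formulas
\[
\tilde\pi(b)=\pi(b)\otimes\one,\qquad\tilde V_j=V_j\otimes T
\]
define a Toeplitz family on $\cK\otimes\ell^2$. Put $\tilde S_j=\tilde V_j+\tilde V_j^*$.

Let $\cM$ be the set of $\xi\in\cK\otimes\ell^2$ for which there is a constant $C$ such that
\[
\|Q(\tilde{\mathbf S})\xi\|\leq C\,\|Q(\mathbf x)\|\qquad\text{for all }Q\in\Bt.
\]
This is a linear subspace, stable under the $\tilde S_j$ and the $\tilde\pi(b)$. It contains all vacuum vectors, by Lemma \ref{lem:vac} applied to $Q^*Q$. For a unit vector $\xi\in\cM$, the spectral theorem and Jensen's inequality give
\[
\|Q(\tilde{\mathbf S})\xi\|^{2k}\leq\big\langle\xi,(Q^*Q)^k(\tilde{\mathbf S})\,\xi\big\rangle\leq C\,\|Q(\mathbf x)\|^{2k}.
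\]
Letting $k\to\infty$, we see that one may take $C=\|\xi\|$ for every $\xi\in\cM$. Consequently $\cM$ is closed.

We show by induction on $n$ that $\cM$ contains $\cK_n=\cK\otimes e_n$, where $\cK_n=\{0\}$ for $n<0$. Suppose it contains $\cK_{n-1}$ and $\cK_{n-2}$. Then it contains the vectors
\[
\tilde\pi(b)\tilde V_j\zeta=\tilde\pi(b)\tilde S_j\zeta-\tilde\pi(b)\tilde V_j^*\zeta,\qquad\zeta\in\cK_{n-1},
\]
and hence their closed span, which is a subspace of $\cK_n$. If $\xi\in\cK_n$ is orthogonal to this span, then each $\tilde V_j^*\tilde\pi(b)\xi$ lies in $\cK_{n-1}$ and is orthogonal to $\cK_{n-1}$. So $\xi$ is a vacuum vector and also belongs to $\cM$. This completes the induction. Hence $\cM$ is the whole space, that is $\|Q(\tilde{\mathbf S})\|\leq\|Q(\mathbf x)\|$.

It remains to remove the shift. The unit vectors $h_n=n^{-1/2}(e_0+\dots+e_{n-1})$ satisfy $Th_n-h_n\to0$ and $T^*h_n-h_n\to0$. By induction on the degree of $Q$, for every $\xi\in\cK$,
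\[
Q(\tilde{\mathbf S})(\xi\otimes h_n)-\big(Q(\mathbf S)\xi\big)\otimes h_n\longrightarrow0.
\]
Therefore $\|Q(\mathbf S)\|\leq\|Q(\tilde{\mathbf S})\|$, and \eqref{eq:norm} follows.\qed

\section{Proof of Step 3: bounds in low degree}\label{sec:3}

Suppose the statement fails for some $P$ and $\varepsilon$. Then there are integers $N_1<N_2<\cdots$ and unit vectors $F_{N_k}$, $f_{N_k}$ of degree at most $N_k/k$ such that, for each $k$, one of the inequalities \eqref{eq:low} fails. For the other values of $N$ put $F_N=\one_N$ and $f_N=1$. Let $\omega$ be a free ultrafilter on the positive integers containing the set $\{N_1,N_2,\dots\}$. We reach a contradiction by proving
\begin{equation}\label{eq:goal}
\lim_{N\to\omega}\|P_NF_N\|_2\leq\|P_\infty\|,\qquad\lim_{N\to\omega}\|Z_Nf_N\|_2=0.
\end{equation}

\noindent{\bf The limiting Toeplitz family.} Consider the vector space of sequences $(G_N)$ with $G_N\in\MF$, such that $\sup_N\|G_N\|_2<\infty$ and $\deg G_N=o(N)$. Give it the semi-inner product $\lim_{N\to\omega}\langle G_N,G_N'\rangle$. Dividing by the null vectors and completing, we obtain a Hilbert space $\cK$.

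If $G$ has degree at most $m$, then \eqref{eq:approx} with $B=\one_N$ gives
\[
\|L_jG\|_2^2=\langle G,D_jL_jG\rangle\leq(1+m/N)\|G\|_2^2.
\]
The same bound follows for $D_j$, since $\|D_jG\|_2^2=\langle G,L_jD_jG\rangle$ and $D_jG$ has degree at most $m$. Acting term by term, $L_j$ and $D_j$ therefore preserve our space of sequences, and they induce mutually adjoint contractions $V_j$ and $V_j^*$ on $\cK$.

For a polynomial $R$, put $b=R(\mathbf y,\mathbf y^*)$ and $B_N=R(\mathbf Y_N,\mathbf Y_N^*)$. By \eqref{eq:hyp}, the map $(G_N)\mapsto(B_NG_N)$ induces an operator on $\cK$ of norm at most $\lim\|B_N\|=\|b\|$. Applied to differences, this bound shows that the operator depends only on $b$. We call it $\pi(b)$. By continuity, $\pi$ extends to a unital $*$-representation of $\cB$.

Since $\tau_N[B_N]\to\tau[b]$ and the degrees are $o(N)$, estimate \eqref{eq:approx} gives \eqref{eq:toeplitz}, first for $b$ as above and then for all $b\in\cB$ by density. We have constructed a Toeplitz family.

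\medskip
\noindent{\bf The first limit.} Let $Q=P(\mathbf t,\mathbf y,\mathbf y^*)\in\Bt$. Then $Q(\mathbf x)=P_\infty$, and $Q(\mathbf S)$ is induced by $(G_N)\mapsto(P_NG_N)$ because $X_j^{(N)}=L_j+D_j$. So the first part of \eqref{eq:goal} follows from \eqref{eq:norm}.

\medskip
\noindent{\bf The second limit.} Let $g_N=Z_Nf_N/\|Z_Nf_N\|_2$, or $g_N=0$ if the denominator vanishes. Its degree is at most $\deg f_N+\deg P=o(N)$. The sequences $(g_N\one_N)$ and $(f_N\one_N)$ thus define vectors $\xi,\eta\in\cK$, and these are vacuum vectors by \eqref{eq:approxvac} and density. Moreover $\langle g_N\one_N,f_NB_N\rangle=\tau_N[B_N]\langle g_N,f_N\rangle$, so that $\langle\xi,\pi(b)\eta\rangle=\tau[b]\langle\xi,\eta\rangle$ for all $b\in\cB$. By \eqref{eq:vac},
\begin{align*}
\lim_{N\to\omega}\|Z_Nf_N\|_2=\lim_{N\to\omega}\langle g_N,Z_Nf_N\rangle
&=\langle\xi,Q(\mathbf S)\eta\rangle-\tau[P_\infty]\langle\xi,\eta\rangle\\
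&=\big(\tau[b_Q]-\tau[P_\infty]\big)\langle\xi,\eta\rangle=0.
\end{align*}
This proves \eqref{eq:goal}.\qed

\section{Proof of Step 4: from low degree to deviations}\label{sec:4}

Fix $P$ and $\varepsilon>0$. Let $H$ be a polynomial with $H_N=P_N^*P_N$ and $H_\infty=P_\infty^*P_\infty$, and let $\kappa\geq1$ bound the degrees of $P$ and $H$. Put $A=(\|P_\infty\|+\varepsilon)^2$ and choose $a$ with $\|H_\infty\|<a<A$.

By Step 3, applied to $P$ and to $H$, there is $\delta>0$ such that for large $N$ the inequalities $\|Z_Nf\|_2\leq\frac\varepsilon2\|f\|_2$ and $\|H_NF\|_2\leq a\|F\|_2$ hold in degree at most $\delta N$. Each multiplication by $Z_N$ or $H_N$ raises the degree by at most $\kappa$. Starting from $f=1$ and $F=\one_N$, we may thus iterate $k=\lfloor\delta N/\kappa\rfloor$ times, and we get
\[
\E\,|Z_N|^{2k}\leq(\varepsilon/2)^{2k},\qquad
\E\,\|H_N\|^{2k}\leq N\,\E\,\tau_N[H_N^{2k}]=N\|H_N^k\|_2^2\leq Na^{2k}.
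\]
By Markov's inequality,
\begin{equation}\label{eq:tails}
\Prob\big(|Z_N|>\varepsilon\big)\leq4^{-k},\qquad
\Prob\big(\|P_N\|>\|P_\infty\|+\varepsilon\big)\leq N(a/A)^{2k}.
\end{equation}
Both bounds are exponentially small in $N$.

There remains the event $\|P_N\|<\|P_\infty\|-\varepsilon$, which is empty unless $\varepsilon<\|P_\infty\|$. In that case \eqref{eq:faithful} provides an integer $n$ such that
\[
\varepsilon'=\tau[H_\infty^n]-(\|P_\infty\|-\varepsilon)^{2n}>0.
\]
Since $\tau_N[H_N^n]\leq\|P_N\|^{2n}$, the event implies $\tau_N[H_N^n]<\tau[H_\infty^n]-\varepsilon'$. Its probability is exponentially small by the first bound in \eqref{eq:tails}, with $(H^n,\varepsilon')$ in place of $(P,\varepsilon)$. This proves Theorem \ref{th:dev}, and hence Theorem \ref{th:main}.\qed

\end{document}
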